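# Invariant curves with Bryuno rotation number via the Schwarz lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gentile proved that an invariant curve of an analytic integrable twist map with Bryuno rotation number persists under small analytic exact symplectic perturbations, and depends analytically on the perturbation parameter. We give a short, self-contained proof. We multiply the $k$-th harmonic of the perturbation by $t^{m+|k|}$, where $t$ is an auxiliary complex variable. A Newton step then doubles the order of vanishing of the error at $t=0$ and involves only finitely many divisors. The Schwarz lemma gives convergence at $t=1$. No quadratic error estimate is needed.

## 1. Introduction

### The theorem

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$ and $\mathbb T_s=\{\theta\in\mathbb C/2\pi\mathbb Z:|\operatorname{Im}\theta|<s\}$. Consider the maps $\Phi_\varepsilon(x,y)=(X,Y)$ given by

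$$
X=x+a(y)+\varepsilon f(x,y,\varepsilon),\qquad Y=y+\varepsilon g(x,y,\varepsilon),
$$

where $a,f,g$ are real analytic near $\mathbb T\times\{y_0\}\times\{0\}$. We assume the twist condition $a'(y_0)\ne0$. We also assume that $\Phi_\varepsilon$ is exact symplectic for small real $\varepsilon$, that is, the form $Y\,dX-y\,dx$ is exact.

Write $a(y_0)=\alpha=2\pi\omega$. An irrational $\omega$ with continued fraction denominators $q_0=1,q_1,q_2,\dots$ is a *Bryuno number* if

$$
B(\omega)=\sum_{n\ge0}\frac{\log q_{n+1}}{q_n}<\infty .
$$

**Theorem 1** (Gentile [G, Theorem 1]). *Let $\omega$ be a Bryuno number. There are $s,\varepsilon_0>0$ and holomorphic functions $h,H$ on $\mathbb T_s\times\{|\varepsilon|<\varepsilon_0\}$, real for real arguments and zero for $\varepsilon=0$, such that $K_\varepsilon(\theta)=(\theta+h(\theta,\varepsilon),\,y_0+H(\theta,\varepsilon))$ satisfies*

$$
\Phi_\varepsilon(K_\varepsilon(\theta))=K_\varepsilon(\theta+\alpha).
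$$

*For real $\varepsilon$, the invariant curve $K_\varepsilon(\mathbb T)$ is an analytic graph. The numbers $s,\varepsilon_0$ depend on $f,g$ only through a complex domain of analyticity and a bound on that domain.*

### Previous proofs

For Diophantine $\omega$ the persistence of the curve is due to Moser [M]. The simplest proof I know in that case is by Levi and Moser [LM]. It applies Newton's method to a scalar difference equation, in the spirit of [SZ]. Li, Liu and Wang [LLW] recently carried out such an iteration for maps of standard type when $\log q_{n+1}=O(q_n^\beta)$ with $\beta<1$. For general Bryuno numbers they refer to [G].

I know of two routes to the Bryuno case.

* Gentile [G] expands the Lindstedt series in trees. He then uses a multiscale decomposition, a counting lemma for small divisors, cancellations between trees, and a renormalisation of nested resonances. A nonlinear $a$ requires further cancellations.
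* One can embed the map in an analytic Hamiltonian flow [KP] and apply a Hamiltonian KAM theorem under the Bryuno–Rüssmann condition [R, BFi]. See also [BFe, Theorem F] for maps in Gevrey classes.

Pöschel's short proof under this arithmetic condition [P] concerns constant vector fields on a torus, not twist maps.

### What is new

The contribution of this paper is the proof of Theorem 1 in Sections 2 and 3. It uses no trees, no counting of small divisors, and no suspension. It also dispenses with the usual estimates of a KAM iteration: there is no quadratic estimate of the new error, no truncation remainder to estimate, and no sequence of shrinking strips. Even for Diophantine $\omega$, it needs fewer estimates than the Levi–Moser iteration.

The argument runs as follows. After inserting the variable $t$, suppose the error is bounded by $1$ on a disc $|t|\le r$ and vanishes to order $N$ at $t=0$. The Newton correction may be huge on this disc, but it too vanishes to order $N$. By the Schwarz lemma it is small on a slightly smaller disc. The Bryuno condition makes the successive losses in $\log r$ summable, so we can keep $t=1$ inside all the discs.

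The ingredients have precedents.

* The two identities in Lemma 2 are those of [LM].
* Doubling the order while shrinking a disc is Bryuno's method for linearisation at a fixed point [Br]. See [Be] for an exposition and [GM] for a recent refinement.
* Assigning high harmonics to high orders goes back to Poincaré, and is used in KAM theory in [GL].
* Newton steps on Lindstedt series with trigonometric polynomial coefficients are used in [BL] to obtain Gevrey bounds.

I am not aware of an earlier proof of the invariant curve theorem that combines them in this way.

Section 4 is not needed for Theorem 1. It gives a short proof of the converse statement in [G, Theorem 2], and extends our argument to any dimension.

Besides elementary complex analysis, we use only these classical facts about continued fractions [Kh]:

$$
q_{n+2}\ge2q_n,\qquad \operatorname{dist}(q_n\omega,\mathbb Z)<\frac1{q_{n+1}},\qquad \operatorname{dist}(k\omega,\mathbb Z)>\frac1{2q_{n+1}}\quad(0<|k|<q_{n+1}).
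\tag{1}
$$

## 2. The invariance equation

For a function $F$ of $\theta$, write $F^\pm(\theta)=F(\theta\pm\alpha)$, $\Delta F=F^+-F$ and $F'=\partial_\theta F$. If $F$ is periodic, $\langle F\rangle$ denotes its mean over $\mathbb T$.

We first recall the generating function. By the twist condition and the implicit function theorem, the equation $z=a(y)+\varepsilon f(x,y,\varepsilon)$ defines $y$, and hence $Y$, as bounded holomorphic functions on a domain

$$
\mathcal D=\{(x,z,\varepsilon):\ x\in\mathbb T_\xi,\ |z-\alpha|<\xi,\ |\varepsilon|<\xi\}.
$$

Here $z=X-x$. The form $Y\,dX-y\,dx=(Y-y)\,dx+Y\,dz$ is closed and has zero period for real $\varepsilon$, hence for all $\varepsilon$ by the identity theorem. Let $S$ be its primitive vanishing at $(x,z)=(0,\alpha)$. It is bounded and holomorphic on $\mathcal D$, and real for real arguments. As a function of $(x,X)$ it has the form

$$
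S(x,X)=S_0(X-x)+\varepsilon\sum_{k\in\mathbb Z}\sigma_k(X-x,\varepsilon)e^{ikx},\qquad|\sigma_k|\le Me^{-\xi|k|},
\tag{2}
$$

where $S_0'$ is the local inverse of $a$. The constants $\xi,M$ depend on $f,g$ only as stated in Theorem 1.

With subscripts $1,2$ denoting derivatives in $x,X$, the map is given by $y=-S_1(x,X)$ and $Y=S_2(x,X)$. It suffices to find $u=\theta+h$, with $h$ periodic, such that

$$
E(u):=S_1(u,u^+)+S_2(u^-,u)=0 .
\tag{3}
$$

Indeed, $K=(u,-S_1(u,u^+))$ then satisfies $\Phi_\varepsilon\circ K=(u^+,S_2(u,u^+))=K^+$.

Equation (3) is unchanged if $S$ is multiplied by a nonzero constant. While solving it, we therefore assume $S_0''(\alpha)=-1$.

**Lemma 2.** *Let $S$ be analytic with $S(x+2\pi,X+2\pi)=S(x,X)$, and let $u=\theta+h$ with $h$ periodic. Put $E=E(u)$ and $A=S_{12}(u,u^+)\,u'\,(u')^+$, and let $L$ be the linearisation of $E$ at $u$. Then, for every function $w$,*

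$$
\langle u'E\rangle=0,\qquad u'L(u'w)=u'E'w+A\Delta w-(A\Delta w)^- .
\tag{4}
$$

*Proof.* Shifts preserve means, so

$$
\langle u'E\rangle=\langle u'S_1(u,u^+)+(u')^+S_2(u,u^+)\rangle=\langle (S(u,u^+))'\rangle=0 .
$$

Next, $Lv=\mu v+\beta v^++\beta^-v^-$, where $\beta=S_{12}(u,u^+)$ and $\mu=S_{11}(u,u^+)+S_{22}(u^-,u)$. By the chain rule $E'=Lu'$. Hence

$$
L(u'w)-E'w=\beta\,(u')^+(w^+-w)-\beta^-(u')^-(w-w^-).
$$

Multiply by $u'$. ∎

## 3. Proof of Theorem 1

### Step 1. The auxiliary variable

Fix $0<\eta<\rho<\xi$. Let $m\ge2$ be a power of two, to be chosen in Step 3. Replace $S$ by

$$
S_0(X-x)+\varepsilon t^m\sum_{k\in\mathbb Z}t^{|k|}\sigma_k(X-x,\varepsilon)e^{ikx}.
\tag{5}
$$

From now on $E$, $L$ and $A$ refer to (5). The original problem is the case $t=1$.

For a small $\delta>0$, put $\varepsilon_0=\delta e^{-\rho m}$. For analytic functions $F(\theta,t,\varepsilon)$ define

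$$
\|F\|_r=\sup\{|F|:\ \theta\in\mathbb T,\ |t|\le r,\ |\varepsilon|<\varepsilon_0\},\qquad \|F\|_{r,1}=\|F\|_r+\|F'\|_r .
$$

Here $\theta$ is real, while $t$ and $\varepsilon$ are complex.

We can fix $\delta\le\min(\frac12,\delta_0)$, where $\delta_0=(\xi-\rho)/3$, **independently of $m$**, so that for $u=\theta+h$ and $0<r\le e^\rho$,

$$
\|h\|_{r,1}\le\delta\quad\Longrightarrow\quad\|E(u)\|_r\le1\quad\text{and}\quad\|A-1\|_r\le\tfrac12 .
\tag{6}
$$

To see this, note that the sum in (5) does not involve $m$ and converges for $|t|e^{|\operatorname{Im}x|}<e^\xi$. It is bounded, with its first and second derivatives in $x,X$, on the set $|t|\le e^\rho$, $|\operatorname{Im}x|\le\delta_0$, $|X-x-\alpha|\le2\delta_0$. Since $|\varepsilon t^m|\le\delta$, the perturbation contributes $O(\delta)$ to $E(u)$ and to $A$. The term $S_0$ contributes $S_0'(u-u^-)-S_0'(u^+-u)=O(\delta)$ to $E(u)$, and $-S_0''(u^+-u)\,u'(u')^+=1+O(\delta)$ to $A$. This proves (6).

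Call $F$ *graded* if its Taylor series at $t=0$ has the form

$$
F=\sum_{n\ge0}\ \sum_{|k|\le n}\hat F_{n,k}(\varepsilon)\,t^ne^{ik\theta}.
$$

Sums, products, shifts, $\theta$-derivatives and means of graded functions are graded. So is a holomorphic function of a graded $F$, as one sees by expanding in powers of $F-\hat F_{0,0}$. In particular, if $h$ is graded, so is

$$
t^{|k|}e^{iku}=(t^{|k|}e^{ik\theta})\,e^{ikh}.
$$

Hence **if $h$ is graded, so are $E(u)$ and $A$**. This is the purpose of the factors $t^{|k|}$.

### Step 2. Doubling the order

For $N\ge1$, let $Q_N$ be the smallest denominator $q_n$ with $q_n\ge2N$. We write $F=O(t^N)$ if $F$ vanishes to order at least $N$ at $t=0$. This notation carries no information about size. The word "polynomial" refers to the variable $t$.

**Lemma 3.** *Let $0<r\le e^\rho$. Let $u=\theta+h$, where $h$ is a graded polynomial with $\|h\|_{r,1}\le\delta$, and suppose that $E(u)=O(t^N)$. Then there is a graded polynomial $v=O(t^N)$ such that*

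$$
E(u+v)=O(t^{2N}),\qquad\|v\|_{r,1}\le2^{12}N^7Q_N^2 .
$$

The first conclusion concerns only small $t$, where $E(u+v)$ is defined however large $\|v\|_r$ may be.

*Proof.* Write $\equiv$ for equality modulo $t^{2N}$. For graded $F$ put

$$
TF=\sum_{|k|\le n<2N}\hat F_{n,k}\,t^ne^{ik\theta},\qquad
\Gamma F=\sum_{0<|k|\le n<2N}\frac{\hat F_{n,k}}{e^{ik\alpha}-1}\,t^ne^{ik\theta}.
$$

Then $TF\equiv F$ and $\Delta\Gamma F\equiv F-\langle F\rangle$.

Each sum has at most $4N^2$ terms, and $|\hat F_{n,k}|r^n\le\|F\|_r$ by Cauchy's inequality. By (1), the divisors that occur satisfy $|e^{ik\alpha}-1|\ge4\operatorname{dist}(k\omega,\mathbb Z)\ge1/Q_N$. Therefore

$$
\|TF\|_{r,1}\le8N^3\|F\|_r,\qquad\|\Gamma F\|_r\le G\|F\|_r,\quad\text{where }G=4N^2Q_N .
\tag{7}
$$

By (6), $|1/A|\le2$ and $\operatorname{Re}(1/A)\ge2/3$, so $|\langle1/A\rangle|\ge2/3$. With $E=E(u)$, define

$$
p=-\big(\Gamma(u'E)\big)^+,\qquad c=-\frac{\langle p/A\rangle}{\langle1/A\rangle},\qquad w=\Gamma\Big(\frac{p+c}{A}\Big),\qquad v=T(u'w).
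\tag{8}
$$

All four functions are graded and $O(t^N)$.

Since $\langle u'E\rangle=0$, we have $p-p^-\equiv-u'E$. Since $(p+c)/A$ has mean zero, we have $A\Delta w\equiv p+c$. Also $E'w\equiv0$, because both factors are $O(t^N)$. As $c$ does not depend on $\theta$, identity (4) gives

$$
u'L(u'w)\equiv p-p^-\equiv-u'E .
$$

Thus $Lv\equiv-E$. The terms of degree at least two in $v,v^\pm$ are $O(t^{2N})$, so $E(u+v)\equiv E+Lv\equiv0$.

Finally, (6), (7) and $\|u'\|_r\le2$ give in turn

$$
\|p\|_r\le2G,\qquad\|c\|_r\le6G,\qquad\|w\|_r\le16G^2,\qquad\|v\|_{r,1}\le8N^3\cdot32G^2=2^{12}N^7Q_N^2 .\qquad∎
$$

### Step 3. The Schwarz lemma

From now on $N$ runs over powers of two. If $Q_N=q_{n+1}$ with $q_n<2N$, then $N>q_n/2$, and the reciprocals of all such $N$ sum to at most $4/q_n$. Hence $\sum_NN^{-1}\log Q_N\le4B(\omega)$. The positive numbers

$$
\lambda_N=\frac1N\log\frac{2^{12}N^8Q_N^2}{\delta}
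$$

therefore have a finite sum. They do not depend on $m$, so we can choose $m$ with

$$
\lambda_m+\lambda_{2m}+\lambda_{4m}+\dots\le\rho-\eta .
$$

Set $r_m=e^\rho$ and $r_{2N}=e^{-\lambda_N}r_N$. All these radii exceed $e^\eta>1$.

For $N=m,2m,4m,\dots$ we construct graded polynomials $h_N$ such that

$$
E(\theta+h_N)=O(t^N),\qquad\|h_N\|_{r_N,1}\le\delta\,(1-2/N).
\tag{9}
$$

Because of the factor $t^m$ in (5), we can take $h_m=0$. Given $h_N$, let $v_N$ be the correction from Lemma 3 with $r=r_N$. Both $v_N$ and $v_N'$ vanish to order $N$ at $t=0$, so the Schwarz lemma gives

$$
\|v_N\|_{r_{2N},1}\le\Big(\frac{r_{2N}}{r_N}\Big)^N\|v_N\|_{r_N,1}\le e^{-N\lambda_N}\,2^{12}N^7Q_N^2=\frac\delta N .
\tag{10}
$$

Thus $h_{2N}=h_N+v_N$ satisfies (9) with $2N$ in place of $N$.

### Step 4. Setting $t=1$

By (10), $h_N$ converges in the norm $\|\cdot\|_{e^\eta,1}$ to a function $h$ with $\|h\|_{e^\eta,1}\le\delta$. By (6), (9) and the Schwarz lemma,

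$$
|E(\theta+h_N)|\le e^{-\eta N}\qquad\text{at }t=1 .
$$

So at $t=1$ the function $u=\theta+h$ solves the original equation (3).

Each Taylor coefficient of $h_N$ in $t$ is eventually independent of $N$. Hence $h$ is graded, and by Cauchy's inequality

$$
h|_{t=1}=\sum_{n\ge0}\sum_{|k|\le n}\hat h_{n,k}(\varepsilon)e^{ik\theta},\qquad|\hat h_{n,k}(\varepsilon)|\le\delta e^{-\eta n}.
\tag{11}
$$

The coefficients are holomorphic in $\varepsilon$, so this series defines a holomorphic function on $\mathbb T_\eta\times\{|\varepsilon|<\varepsilon_0\}$. We now call this function $h$.

The function (5) is real for real arguments, and the operations in (8) preserve reality. Hence $h$ is real for real arguments. For $\varepsilon=0$ all the corrections vanish, so $h=0$.

For real $\theta$ we have $|h|\le\delta<\xi/3$. By (11), $(u,u^+-u,\varepsilon)$ therefore stays in $\mathcal D$ for $\theta\in\mathbb T_s$, with $s>0$ depending only on $\xi$ and $\eta$. Equation (3) holds there by analytic continuation. With the original $S$, the function $H=-S_1(u,u^+)-y_0$ completes the conjugacy. Finally, $u'\ge1/2$ for real arguments, so the curve is an analytic graph. This proves Theorem 1. ∎

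**Remark (the Lindstedt series).** Take $\delta<\eta$ and let $\kappa(\varepsilon)=\langle h\rangle$. The function $h(\theta-\kappa,\varepsilon)-\kappa$ has mean zero, is holomorphic on $\mathbb T_{\eta-\delta}\times\{|\varepsilon|<\varepsilon_0\}$, and gives a solution of (3) for small $\varepsilon$. Its Taylor series in $\varepsilon$ is therefore the normalised Lindstedt series studied in [G]. The absolute convergence of that series now follows from Cauchy's inequalities.

## 4. Two complements

### The converse

Gentile's second theorem says that, for $a(y)=y$, the Bryuno condition is necessary and sufficient for the conclusion of Theorem 1 to hold for all perturbations. Sufficiency is Theorem 1. Necessity is deduced in [G] from earlier work, notably Davie's [D]. That deduction was questioned in [Bo, footnote 1], so we give a direct proof.

The reduction to the highest harmonics, that is, to the semistandard map, and the use of positivity are classical (see [D]). The statement concerns only curves that are jointly analytic in $(\theta,\varepsilon)$ near $\varepsilon=0$.

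**Proposition 4.** *Let $a(y)=y$. If $\omega=p/q$ is rational, the conclusion of Theorem 1 fails for $f=g=\sin qx$. If $\omega$ is irrational and the conclusion holds for $f=g=\sin x$, then $B(\omega)<\infty$.*

*Proof.* For $f=g=\sin qx$, invariance implies

$$
h^+-2h+h^-=\varepsilon\sin q(\theta+h).
$$

The operator on the left multiplies the $k$-th harmonic by $-D_k$, where $D_k=4\sin^2\pi k\omega$. If $\omega=p/q$, then $D_q=0$ and the equation fails at first order in $\varepsilon$.

Now let $\omega$ be irrational and $q=1$. By induction, the coefficient of $\varepsilon^n$ in $h$ is a trigonometric polynomial of degree at most $n$. Let $c_n$ be the coefficient of $\varepsilon^ne^{in\theta}$ in $h$, and put

$$
b(\zeta)=\sum_{n\ge1}b_n\zeta^n,\quad b_n=i(-2)^nc_n,\qquad\varphi(\zeta)=\zeta e^{b(\zeta)}=\sum_{n\ge1}\varphi_n\zeta^n .
$$

Both series converge near $0$, since $h$ is analytic. Comparing the coefficients of $\varepsilon^ne^{in\theta}$ in the equation gives $D_nb_n=\varphi_n$. The identity $\zeta\varphi'=\varphi+\zeta b'\varphi$ then yields

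$$
\varphi_1=1,\qquad(n-1)\varphi_n=\sum_{j=1}^{n-1}\frac j{D_j}\,\varphi_j\varphi_{n-j}.
$$

So all $\varphi_n$ are positive. Keeping one or two terms of the sum, and using $D_j\le4$, we get $\varphi_{2j}\ge\varphi_j^2/(2D_j)$ and $\varphi_{j+k}\ge\varphi_j\varphi_k/8$. Thus $\gamma_n=\log(8^{n-1}\varphi_n)$ satisfies

$$
\gamma_{j+k}\ge\gamma_j+\gamma_k,\qquad\gamma_{2j}\ge2\gamma_j+\log(4/D_j),\qquad0\le\gamma_n\le Cn
$$

for some $C$. The lower bound follows from $\gamma_1=0$, and the upper bound from convergence.

Take $j=q_n$, so that $4/D_j\ge(q_{n+1}/\pi)^2$ by (1). For $k\ge q_n^2$, the inequality $\gamma_k\ge\lfloor k/2j\rfloor\gamma_{2j}$ gives

$$
\frac{\gamma_k}k\ \ge\ \frac{\gamma_{2j}}{2j}-\frac{\gamma_{2j}}k\ \ge\ \frac{\gamma_{q_n}}{q_n}+\frac{\log q_{n+1}-\log\pi-2C}{q_n}.
$$

Let $I=\{n:q_{n+1}\ge q_n^2\}$. For consecutive elements $n<n'$ of $I$, apply this with $k=q_{n'}$ and add the resulting inequalities. Since $\gamma_k/k$ is bounded and $\sum1/q_n<\infty$, we obtain $\sum_{n\in I}q_n^{-1}\log q_{n+1}<\infty$. The remaining terms of $B(\omega)$ sum to at most $\sum2q_n^{-1}\log q_n$, which is finite by (1). ∎

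### Any dimension

The proof of Theorem 1 also gives the KAM theorem for exact symplectic maps with a Bryuno frequency vector. For $\alpha\in\mathbb R^d$ and $|k|=|k_1|+\dots+|k_d|$, redefine

$$
Q_N=1+\max\{|e^{ik\cdot\alpha}-1|^{-1}:\ k\in\mathbb Z^d,\ 0<|k|<2N\}.
$$

**Proposition 5.** *Suppose that $\sum_j2^{-j}\log Q_{2^j}<\infty$. Let $S$ be as in (2), with $x,X\in\mathbb C^d$, $k\in\mathbb Z^d$ and $\det S_0''(\alpha)\ne0$. Then (3) has a solution $u=\theta+h$, with $h$ analytic near $\mathbb T^d\times\{\varepsilon=0\}$ and zero for $\varepsilon=0$.*

*Proof.* Let $U=\partial_\theta u$ be the Jacobian matrix, and put $A=U^{\mathsf T}S_{12}(u,u^+)U^+$. Now $Lv=\mu v+\beta v^++(\beta^-)^{\mathsf T}v^-$ with $\mu$ symmetric. The computation of Lemma 2 gives

$$
\langle U^{\mathsf T}E\rangle=0,\qquad U^{\mathsf T}L(Uw)=U^{\mathsf T}(\partial_\theta E)w+A\Delta w-(A^{\mathsf T}\Delta w)^- .
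$$

The only new feature is the transpose in the last term. Put $J=A-A^{\mathsf T}$ and $P=S_1(u,u^+)$. Then $J_{ij}=\partial_j(P\cdot\partial_iu)-\partial_i(P\cdot\partial_ju)$, so $\langle J\rangle=0$. Moreover $U^{\mathsf T}\partial_\theta E=U^{\mathsf T}\mu U+A+(A^-)^{\mathsf T}$, so

$$
J-J^-=U^{\mathsf T}\partial_\theta E-(U^{\mathsf T}\partial_\theta E)^{\mathsf T}.
$$

If $E=O(t^N)$, comparing Fourier coefficients shows that $J=O(t^N)$. Hence $A^{\mathsf T}\Delta w\equiv A\Delta w$ modulo $t^{2N}$ whenever $w=O(t^N)$. The proof of Lemma 3 therefore applies to

$$
p=-(\Gamma(U^{\mathsf T}E))^+,\quad c=-\langle A^{-1}\rangle^{-1}\langle A^{-1}p\rangle,\quad w=\Gamma(A^{-1}(p+c)),\quad v=T(Uw).
$$

As in Step 1, $A=-S_0''(\alpha)+O(\delta)$. For small $\delta$, both $A^{-1}$ and $\langle A^{-1}\rangle^{-1}$ are thus bounded independently of $m$. The sums defining $T$ and $\Gamma$ have $O(N^{d+1})$ terms, so $\|v\|_{r,1}\le CN^{3d+4}Q_N^2$, with $C\ge1$ independent of $m$ and $N$. Steps 3 and 4 apply with this bound in place of $2^{12}N^7Q_N^2$. ∎
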